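\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerAssumption}{Assumption}
\newenvironment{Assumption}[1]
{\renewcommand\theinnerAssumption{#1}\innerAssumption}
{\endinnerAssumption}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Ac{\mathcal{A}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\def\ha{\widehat\alpha}
\def\tr{\mathrm{tr}}
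\def\Id{\mathrm{Id}}
\def\trans{^{\scriptscriptstyle{\intercal}}}

\begin{document}

\title{Sharp Tikhonov theorems for McKean-Vlasov two-scale systems\\ and optimal rates for mean field control with controlled volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when, and how fast, the fast variable of a monotone two-scale McKean-Vlasov system converges to the root of its drift. Let $\eps$ be the fast time scale and $\beta^\eps$ the intensity of the fast noise. Unless the noise coefficient vanishes at the root, convergence holds if and only if $\beta^\eps=o(\sqrt\eps)$, whereas Burzoni, Cecchin and Cosso required $\beta^\eps=o(\eps)$. For Lipschitz coefficients the error is comparable, from above and from below, to the modulus of continuity of an explicit process. These results cover forward systems and the forward-backward system in which the fast variable descends the gradient of a Hamiltonian. For the modified forward-backward system of those authors the exact condition is $\beta^\eps=o(\eps^{3/4})$. We then prove that the limit has time regularity $1/2$, in an integrated sense, even when the volatility depends on the fast variable. This yields the optimal rate $\sqrt\eps+\beta^\eps/\sqrt\eps$ for extended mean field control problems with controlled volatility, convex constraints and data that are piecewise $1/2$-H\"older in time.
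\end{abstract}

\section{Introduction}

This paper gives necessary and sufficient conditions, and exact orders of convergence, in the stochastic Tikhonov theorem for McKean-Vlasov equations. We treat forward systems (Theorem \ref{T:I}) and forward-backward systems (Theorem \ref{T:II}), and we apply the results to mean field control (Theorem \ref{T:Control}). We start by describing the problem and what is known about it.

Omitting the arguments of the coefficients, a two-scale system on $[0,T]$ has the form
\begin{equation}\label{intro:F}
dX^\eps_t=b\,dt+\sigma\,dW_t,\qquad \eps\,dA^\eps_t=B\,dt+\beta^\eps\Sigma\,dW_t.
\end{equation}
In the absence of noise, Tikhonov \cite{Tik} showed that the fast variable $A^\eps$ approaches a stable root $\ha$ of the equation $B=0$. The stochastic theory without dependence on laws is developed by Kabanov and Pergamenshchikov \cite{KP}; see also \cite{BG}. It concerns uniform closeness of paths, and it allows noise intensities within a logarithmic factor of $\sqrt\eps$. The case $\beta^\eps=\sqrt\eps$ belongs to the theory of averaging, for which we refer to \cite{RSX} in the McKean-Vlasov setting.

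Burzoni, Cecchin and Cosso \cite{BCC} allow the coefficients to depend on the laws of both variables, and they measure the fast error in $L^2(dt\otimes d\P)$. They prove convergence, without a rate, assuming that $\beta^\eps=o(\eps)$ and that the limiting equation has a solution \cite[Theorem 2.8]{BCC}. Their motivation comes from control. There the slow variables are the state $X$ and the adjoint pair $(Y,Z)$, and one looks for a root of $\Psi$, the gradient of the Hamiltonian with respect to the control. The natural fast equation is the \emph{first-order} one,
\begin{equation}\label{intro:1}
\eps\,dA^\eps_t=-\Psi\,dt+\beta^\eps\Gamma\,dW_t.
\end{equation}
Its well-posedness and stability are left open in \cite[Remark 3.2]{BCC}. Instead, \cite[Theorems 2.10 and 3.4]{BCC} prove convergence, again for $\beta^\eps=o(\eps)$, for the \emph{second-order} equation
\begin{equation}\label{intro:2}
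\eps\,dA^\eps_t=-\bar Y^\eps_t\,dt+\beta^\eps\Gamma\,dW_t,\qquad d\bar Y^\eps_t=-\Psi\,dt+\bar Z^\eps_t\,dW_t,\qquad \bar Y^\eps_T=0.
\end{equation}

The closest later work is that of Sheng, Wu and Yin \cite{SWY}. They prove an averaging principle with rate $\sqrt\eps$ for mean field forward-backward systems, and they apply it to a first-order relaxation of the Pontryagin system, whose well-posedness they derive from monotonicity. In their framework the coefficients do not depend on time, the slow volatility does not depend on the fast variable, and the fast drift does not depend on $Z$. Controlled volatility is therefore excluded. In another direction, Nutz and Voss \cite{NV} bound the value of a quadratic tracking problem, from both sides, by means of the time-translation modulus of the target. Their problem corresponds to \eqref{intro:2} with $\Psi=A^\eps-\ha$ and $\beta^\eps=0$. We use essentially the same modulus, denoted by $\omega$.

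Our first results identify the error for nonlinear systems. Put $U^\eps=\ha-A^\eps_0-(\beta^\eps/\eps)\Gamma W$. Under the Lipschitz and monotonicity conditions of \cite{BCC}, we show that the limit always exists, that the system with \eqref{intro:1} is well posed for all $\eps$ and $\beta^\eps$, and that
\[
C^{-1}\omega(U^\eps,\eps)\ \le\ \|A^\eps-\ha\|_{L^2(dt\otimes d\P)}\ \le\ C\,\omega(U^\eps,\eps).
\]
For $\Gamma\ne0$, convergence holds if and only if $\beta^\eps=o(\sqrt\eps)$. The same threshold governs \eqref{intro:F}. For \eqref{intro:2} the time scale is $\sqrt\eps$ and the exact condition is $\beta^\eps=o(\eps^{3/4})$.

To obtain a rate one must then estimate the modulus of $\ha$, and this is the main difficulty. For uncontrolled volatility, the optimal control of a linear-convex problem is $1/2$-H\"older continuous in mean square under the assumptions of \cite{RSZ,RSTZ}. With controlled volatility $\ha$ depends on $Z$, and that statement is false (Section \ref{S:Example}). We prove in Theorem \ref{T:Reg} that its integrated version is true for every monotone system with deterministic Lipschitz coefficients. This is an analogue of Zhang's $L^2$-regularity theorem \cite{Zhang} for systems whose volatility depends, through $\ha$, on $Z$. It needs no ellipticity, smallness or gradient structure. If the data are piecewise $1/2$-H\"older in time, the outcome is as follows.
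\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Fast equation ($\Gamma\neq0$) & Converges if and only if & Optimal error bound\\
\hline
first order, \eqref{intro:1} & $\beta^\eps=o(\eps^{1/2})$ & $\eps^{1/2}+\beta^\eps\eps^{-1/2}$\\
second order, \eqref{intro:2} & $\beta^\eps=o(\eps^{3/4})$ & $\eps^{1/4}+\beta^\eps\eps^{-3/4}$\\
\hline
\end{tabular}
\end{center}
A projected form of \eqref{intro:1} handles convex constraints on the control at the same rate. We do not study the averaged limit at the threshold, so the general averaging theorem of \cite{SWY} is not contained in our results.

Section \ref{S:Tik} contains the Tikhonov theorems and the regularity theorem. Section \ref{S:Control} treats the control problem and ends with an example in which both error bounds are attained. Appendix \ref{S:App} establishes the facts on decoupling fields that we need.

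\section{Two-scale stochastic systems: sharp Tikhonov theorems}\label{S:Tik}

We fix $T>0$ and a complete probability space $(\Omega,\Fc,\P)$ carrying an $m$-dimensional Brownian motion $W$. The filtration $(\Fc_t)$ is the completed filtration generated by $W$ and by an independent initial $\sigma$-algebra, and $\E_t=\E[\,\cdot\,|\Fc_t]$. The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to the Euclidean structure, also for matrices. We denote by $\H^2$ the Hilbert space of progressive processes with $\|U\|^2:=\E\int_0^T|U_t|^2dt<\infty$, and by $(\cdot,\cdot)$ its scalar product. The space $\S^2$ consists of the continuous adapted processes with $\|U\|_{\S^2}^2:=\E\sup_t|U_t|^2<\infty$. A subscript indicates the dimension when needed.

The initial conditions $\xi\in L^2(\Fc_0;\R^d)$ and $\eta\in L^2(\Fc_0;\R^k)$ are fixed. For $\eps>0$ we are given $\beta^\eps\ge0$, and we set
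\[
\tau^\eps:=(\beta^\eps)^2/\eps.
\]
Constants $C$ may change from line to line. They never depend on $\eps$, on $\beta^\eps$ or on a time increment.

A \emph{coefficient} is a measurable function $\varphi(t,\theta,\pi)$ of time, of a point $\theta$ in a Euclidean space, and of a probability $\pi$ on that space with $\|\pi\|_2^2:=\int|\theta|^2d\pi<\infty$. It may be random, in which case it is progressive ($\Fc_T$-measurable, for a terminal condition). For $\Theta\in L^2:=L^2(\Omega,\Fc,\P)$ we write
\[
\varphi_t[\Theta]:=\varphi(t,\Theta,\P_\Theta).
\]
We call $\varphi$ \emph{standard} if it is uniformly Lipschitz in $(\theta,\pi)$, for the $2$-Wasserstein distance, and $\varphi(\cdot,0,\delta_0)$ is square integrable. Then $\Theta\mapsto\varphi_t[\Theta]$ is Lipschitz on $L^2$. Hence the usual existence and stability results hold for forward equations and for backward equations with standard coefficients (see \cite[Section 4.2]{CD}).

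\subsection{A monotone equation for the fast variable}

We extend each $U\in\H^2$ by zero to negative times and define
\[
\omega(U,h):=\sup_{0\le r\le h}\|U-U_{\cdot-r}\|,\qquad h>0.
\]
Delays form a strongly continuous semigroup of contractions on $\H^2$. Therefore $\omega(U,h)$ is a seminorm in $U$, bounded by $2\|U\|$; it is subadditive in $h$ and tends to $0$ with $h$. Let $\Hc$ be the space of processes $v=\int_0^\cdot\dot v_s\,ds$ with $\dot v\in\H^2_k$. For $v\in\Hc$ and for a square integrable martingale $M=M_0+\int_0^\cdot\zeta_s\,dW_s$, Minkowski's inequality and It\^o's isometry give
\begin{equation}\label{moduli}
\omega(v,h)\le h\|\dot v\|,\qquad
\omega(M,h)^2=(h\wedge T)\,\E|M_0|^2+\int_0^T\big(h\wedge(T-s)\big)\,\E|\zeta_s|^2ds.
\end{equation}
The next lemma is classical in approximation theory \cite{BB}. The same exponential filter is used in \cite[Theorem 2.1]{NV}.

\begin{lemma}\label{L:Filter}
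For $U\in\H^2_k$ and $h>0$ there is $w\in\Hc$ with $h\dot w=U-w$ and $\|U-w\|\le2\,\omega(U,h)$.
\end{lemma}
\begin{proof}
The process $w=\int_0^\infty h^{-1}e^{-r/h}U_{\cdot-r}\,dr$ solves the equation. The bound follows from $\|U-U_{\cdot-r}\|\le(1+r/h)\,\omega(U,h)$.
\end{proof}

We shall use the following consequence of the theorems of Minty and Browder \cite[Chapter II]{Brezis}.

\begin{lemma}\label{L:Minty}
Let $\Lc$ be a linear operator in a real Hilbert space $H$ such that $(\Lc v,v)_H\ge0$ on its domain and $\Id+\Lc$ is onto. Let $\Mc\colon H\to H$ be continuous, with $(\Mc(v)-\Mc(v'),v-v')_H\ge\lambda\|v-v'\|_H^2$ for some $\lambda>0$. Then $\Lc v+\Mc(v)=0$ has exactly one solution.
\end{lemma}

We regard the slow variables as functionals of the whole fast process. This leads to the equation
\begin{equation}\label{Abstract}
\eps\,dA^\eps_t=-\Mc(A^\eps)_t\,dt+\beta^\eps\Sc(A^\eps)_t\,dW_t,\qquad A^\eps_0=\eta,
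\end{equation}
where $\Mc\colon\H^2_k\to\H^2_k$ and $\Sc\colon\H^2_k\to\H^2_{k\times m}$ need not be causal. For $\gamma\ge0$ we put $(U,V)_\gamma=\E\int_0^Te^{-\gamma t}\langle U_t,V_t\rangle dt$. The corresponding norm $\|\cdot\|_\gamma$ is equivalent to $\|\cdot\|$.

\begin{proposition}\label{P:Abstract}
Suppose that $\Mc$ is continuous and that, for some $\gamma,\ell\ge0$, $\lambda>0$ and all $\alpha,\alpha'\in\H_k^2$,
\[
(\Mc(\alpha)-\Mc(\alpha'),\alpha-\alpha')_\gamma\ge\lambda\|\alpha-\alpha'\|_\gamma^2,\qquad
\|\Sc(\alpha)-\Sc(\alpha')\|_\gamma\le\ell\|\alpha-\alpha'\|_\gamma.
\]
\begin{enumerate}[\upshape1)]
\item $\Mc$ has a unique zero $\ha$. If $\tau^\eps\ell^2\le\lambda$, then \eqref{Abstract} has a unique solution $A^\eps\in\S^2_k$.
\item If $\tau^\eps\to0$ as $\eps\to0$, then $\|A^\eps-\ha\|\to0$. Conversely, if $\Sc(\ha)\ne0$ and some family of solutions converges to $\ha$ in $\H^2_k$, then $\tau^\eps\to0$.
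\item If $\Mc$ is Lipschitz and $\tau^\eps\ell^2\le\lambda$, then
\[
C^{-1}\omega(U^\eps,\eps)\le\|A^\eps-\ha\|\le C\,\omega(U^\eps,\eps),\qquad
U^\eps:=\ha-\eta-\frac{\beta^\eps}{\eps}\int_0^\cdot\Sc(\ha)_s\,dW_s.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the superscript $\eps$. If $\eps\,dD=-u\,dt+\beta S\,dW$, with $D_0=0$ and $u,S\in\H^2$, then It\^o's formula for $e^{-\gamma t}|D_t|^2$ yields
\begin{equation}\label{Energy}
(u,D)_\gamma\le\tfrac\tau2\|S\|_\gamma^2.
\end{equation}

\noindent\emph{Existence and uniqueness.} Lemma \ref{L:Minty} with $\Lc=0$ gives $\ha$. The operator $\Lc v=\eps\dot v$, with domain $\Hc$, is nonnegative for $(\cdot,\cdot)_\gamma$ by \eqref{Energy}, and $\Id+\Lc$ is onto by Lemma \ref{L:Filter}. Given $\alpha\in\H^2_k$, let $N=\eta+(\beta/\eps)\int_0^\cdot\Sc(\alpha)\,dW$. By Lemma \ref{L:Minty} there is a unique $v\in\Hc$ with $\eps\dot v+\Mc(N+v)=0$. Set $A=N+v\in\S_k^2$. The solutions of \eqref{Abstract} are the fixed points of $\alpha\mapsto A$. This map is a contraction, since \eqref{Energy} gives $\lambda\|A-A'\|_\gamma^2\le\frac12\tau\ell^2\|\alpha-\alpha'\|_\gamma^2$.

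\smallskip
\noindent\emph{Upper bound.} Let $\tau\ell^2\le\lambda$ and take $w$ from Lemma \ref{L:Filter}, applied to $U$ with $h=\eps$. Put $R=w-U$ and $\bar A=\ha+R$. Then $\|R\|\le2\omega(U,\eps)$ and
\[
\eps\,d\bar A=-R\,dt+\beta\Sc(\ha)\,dW,\qquad\bar A_0=\eta.
\]
For $D=A-\bar A$, monotonicity and \eqref{Energy} give
\[
\lambda\|D\|_\gamma^2\le(\Mc(A)-R,D)_\gamma+(R-\Mc(\bar A),D)_\gamma
\le\tfrac\lambda2\|D+R\|_\gamma^2+\|R-\Mc(\bar A)\|_\gamma\|D\|_\gamma.
\]
By Young's inequality,
\begin{equation}\label{Upper}
\|A-\ha\|\le C\big(\|R\|+\|\Mc(\ha+R)\|\big).
\end{equation}

\noindent\emph{Lower bound.} For any solution $A$ and any value of $\tau$,
\[
U=\ha-A-\frac1\eps\int_0^\cdot\Mc(A)\,ds+\frac\beta\eps\int_0^\cdot\big(\Sc(A)-\Sc(\ha)\big)\,dW.
\]
Hence, by \eqref{moduli},
\begin{equation}\label{Lower}
\omega(U,\eps)\le2\|A-\ha\|+\|\Mc(A)\|+\sqrt\tau\,\|\Sc(A)-\Sc(\ha)\|.
\end{equation}
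Since $\Mc(\ha)=0$, item 3) follows from \eqref{Upper} and \eqref{Lower}.

\smallskip
\noindent\emph{The threshold.} Again by \eqref{moduli},
\begin{equation}\label{Split}
\big|\omega(U,\eps)-\sqrt\tau\,s_\eps\big|\le\omega(\ha-\eta,\eps),\qquad s_\eps^2:=\int_0^T\Big(1\wedge\frac{T-t}{\eps}\Big)\E|\Sc(\ha)_t|^2dt,
\end{equation}
and $s_\eps\uparrow\|\Sc(\ha)\|$ as $\eps\downarrow0$. If $\tau\to0$, then $R\to0$, and \eqref{Upper} gives convergence because $\Mc$ is continuous. If $A\to\ha$, then \eqref{Lower} and \eqref{Split} give $\sqrt\tau\,(\|\Sc(\ha)\|-o(1))\le o(1)$. This forces $\tau\to0$ when $\Sc(\ha)\ne0$.
\end{proof}

\subsection{Sharp Tikhonov theorem I}

For standard coefficients $b,\sigma$ and $\alpha\in\H^2_k$, let $X^\alpha\in\S^2_d$ be the solution of
\begin{equation}\label{State}
dX_t=b_t[X_t,\alpha_t]\,dt+\sigma_t[X_t,\alpha_t]\,dW_t,\qquad X_0=\xi.
\end{equation}
The forward two-scale system is
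\begin{equation}\label{Forward}
X^\eps=X^{A^\eps},\qquad\eps\,dA^\eps_t=B_t[X^\eps_t,A^\eps_t]\,dt+\beta^\eps\Sigma_t[X^\eps_t,A^\eps_t]\,dW_t,\qquad A^\eps_0=\eta.
\end{equation}

\begin{Assumption}{\bf(A)}\label{A}\quad
\begin{enumerate}[\upshape1)]
\item $b,\sigma,\Sigma$ are standard. The coefficient $B$ is continuous in $(x,a,\pi)$ and, for some $L>0$, $|B(t,x,a,\pi)|\le L(1+|x|+|a|+\|\pi\|_2)$.
\item There is $\lambda>0$ such that, for all $t$ and all $X,X',\alpha,\alpha'\in L^2$,
\begin{gather*}
\|B_t[X,\alpha]-B_t[X',\alpha]\|_{L^2}\le L\|X-X'\|_{L^2},\\
\E\langle B_t[X,\alpha]-B_t[X,\alpha'],\alpha-\alpha'\rangle\le-\lambda\,\E|\alpha-\alpha'|^2.
\end{gather*}
\end{enumerate}
\end{Assumption}

\begin{remark}
These conditions follow from items 2)--5) of Assumption (A) in \cite{BCC} and the continuity of $B$, which is used in the proof of \cite[Theorem 2.8]{BCC}.
\end{remark}

\begin{theorem}[Sharp Tikhonov theorem I]\label{T:I}
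Under Assumption \ref{A} the following statements hold.
\begin{enumerate}[\upshape1)]
\item There is a unique $\ha\in\H^2_k$ such that $B_t[\widehat X_t,\ha_t]=0$, $dt\otimes d\P$-a.e., where $\widehat X=X^{\ha}$. There is $\tau_0>0$ such that \eqref{Forward} has a unique solution in $\S^2_d\times\S^2_k$ whenever $\tau^\eps\le\tau_0$.
\item If $\beta^\eps=o(\sqrt\eps)$, then $\|X^\eps-\widehat X\|_{\S^2}+\|A^\eps-\ha\|\to0$. The converse holds if $\widehat\Sigma:=\Sigma[\widehat X,\ha]$ is not zero in $\H^2$.
\item If $B$ is standard and $\tau^\eps\le\tau_0$, then, with $U^\eps=\ha-\eta-(\beta^\eps/\eps)\int_0^\cdot\widehat\Sigma\,dW$,
\[
C^{-1}\omega(U^\eps,\eps)\le\|A^\eps-\ha\|\le\|X^\eps-\widehat X\|_{\S^2}+\|A^\eps-\ha\|\le C\,\omega(U^\eps,\eps).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\Mc(\alpha)=-B[X^\alpha,\alpha]$ and $\Sc(\alpha)=\Sigma[X^\alpha,\alpha]$. We write $\Delta$ for the difference of quantities associated with two controls. The usual estimate
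\begin{equation}\label{StateEst}
\E\sup_{s\le t}|\Delta X_s|^2\le C\int_0^t\E|\Delta\alpha_s|^2ds
\end{equation}
and Fubini's theorem give $\|\Delta X\|_\gamma^2\le(C/\gamma)\|\Delta\alpha\|_\gamma^2$. Thus $\Sc$ is Lipschitz, and
\[
(\Delta\Mc,\Delta\alpha)_\gamma\ge\big(\lambda-L\sqrt{C/\gamma}\,\big)\|\Delta\alpha\|_\gamma^2\ge\tfrac\lambda2\|\Delta\alpha\|_\gamma^2
\]
for large $\gamma$. A convergent sequence in $\H^2_k$ has a dominated subsequence that converges a.e. Along a further subsequence the states and the joint laws also converge a.e.\ and are dominated. So $\Mc$ is continuous, by dominated convergence. It is Lipschitz if $B$ is standard. Now apply Proposition \ref{P:Abstract} and \eqref{StateEst}.
\end{proof}

\begin{remark}
Suppose that $B$ is standard and $\|B_t[\Theta]-B_s[\Theta]\|_{L^2}\le L|t-s|^{1/2}(1+\|\Theta\|_{L^2})$. For a.e.\ $s,t$, monotonicity gives $\lambda\|\ha_t\|_{L^2}\le\|B_t[\widehat X_t,0]\|_{L^2}\le C$ and
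\[
\lambda\|\ha_t-\ha_s\|_{L^2}\le\|B_t[\widehat X_t,\ha_s]-B_s[\widehat X_s,\ha_s]\|_{L^2}\le C\big(|t-s|^{1/2}+\|\widehat X_t-\widehat X_s\|_{L^2}\big).
\]
By \eqref{moduli}, $\omega(\ha-\eta,h)\le C\sqrt h$. The error in Theorem \ref{T:I} is then at most $C(\sqrt\eps+\beta^\eps/\sqrt\eps)$.
\end{remark}

\subsection{Sharp Tikhonov theorem II}

From now on $\theta=(x,y,z,a)\in\R^d\times\R^d\times\R^{d\times m}\times\R^k$. Besides $b$ and $\sigma$, which involve only $(x,a)$ and the corresponding marginal of $\pi$, we are given coefficients $\Phi(t,\theta,\pi)\in\R^d$, $\Psi(t,\theta,\pi)\in\R^k$ and $\phi(x,\mu)\in\R^d$. We put $G:=(\Phi,-b,-\sigma,\Psi)$. The next assumption contains the setting of Assumption (C) in \cite{BCC}.

\begin{Assumption}{\bf(B)}\label{B}
The coefficients $b,\sigma,\Phi,\Psi,\phi$ are standard. There is $\lambda>0$ such that, for all $t$ and all $\Theta=(X,Y,Z,\alpha)$ and $\Theta'=(X',Y',Z',\alpha')$ in $L^2$,
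\begin{equation}\label{Mono}
\E\langle G_t[\Theta]-G_t[\Theta'],\Theta-\Theta'\rangle\ge\lambda\,\E|\alpha-\alpha'|^2,\qquad
\E\langle\phi[X]-\phi[X'],X-X'\rangle\ge0.
\end{equation}
\end{Assumption}

For $\alpha\in\H^2_k$ let $\Theta^\alpha=(X^\alpha,Y^\alpha,Z^\alpha,\alpha)$, where $X^\alpha$ solves \eqref{State} and $(Y^\alpha,Z^\alpha)\in\S^2\times\H^2$ solves
\begin{equation}\label{Adjoint}
dY_t=-\Phi_t[X^\alpha_t,Y_t,Z_t,\alpha_t]\,dt+Z_t\,dW_t,\qquad Y_T=\phi[X^\alpha_T].
\end{equation}
For two controls and two sets of data, the usual stability estimates read
\begin{equation}\label{Stab}
\|\Delta X\|_{\S^2}+\|\Delta Y\|_{\S^2}+\|\Delta Z\|\le C\big(\|\Delta\xi\|_{L^2}+\|\Delta\alpha\|+\mathfrak r\big).
\end{equation}
Here $\mathfrak r$ is the sum of the norms of the differences of the coefficients $b,\sigma,\Phi,\phi$, evaluated along one of the two solutions. The constant depends only on $T$ and on the Lipschitz constants of these four coefficients. We define
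\[
\Mc(\alpha)_t:=\Psi_t[\Theta^\alpha_t].
\]
The following computation is the basis of the monotonicity method for forward-backward equations \cite{PW}.

\begin{lemma}\label{L:Mono}
Under Assumption \ref{B}, $\Mc$ is Lipschitz on $\H^2_k$, say with constant $L_\Mc$, and $(\Delta\Mc,\Delta\alpha)\ge\lambda\|\Delta\alpha\|^2$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Stab}. For $s\le t$, It\^o's formula and \eqref{Mono} give
\begin{equation}\label{Duality}
\E\langle\Delta Y_t,\Delta X_t\rangle+\lambda\,\E\int_s^t|\Delta\alpha_r|^2dr\le\E\langle\Delta Y_s,\Delta X_s\rangle+\E\int_s^t\langle\Delta\Psi_r,\Delta\alpha_r\rangle dr.
\end{equation}
Take $s=0$ and $t=T$, and use $\Delta X_0=0$ and the monotonicity of $\phi$.
\end{proof}

In particular $\Mc$ has a unique zero $\ha$, so Assumption (D) of \cite{BCC} is automatically satisfied. We write $\widehat\Theta=(\widehat X,\widehat Y,\widehat Z,\ha)=\Theta^{\ha}$.

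Fix $\Gamma\in\R^{k\times m}$. The \emph{first-order system} consists of \eqref{State} and \eqref{Adjoint} with $\alpha=A^\eps$, whose solution is denoted by $\Theta^\eps=(X^\eps,Y^\eps,Z^\eps,A^\eps)$, together with
\begin{equation}\label{First}
\eps\,dA^\eps_t=-\Psi_t[\Theta^\eps_t]\,dt+\beta^\eps\Gamma\,dW_t,\qquad A^\eps_0=\eta.
\end{equation}
In the \emph{second-order system}, \eqref{First} is replaced by
\begin{equation}\label{Second}
\left\{\begin{aligned}
\eps\,dA^\eps_t&=-\bar Y^\eps_t\,dt+\beta^\eps\Gamma\,dW_t,& A^\eps_0&=\eta,\\
d\bar Y^\eps_t&=-\Psi_t[\Theta^\eps_t]\,dt+\bar Z^\eps_t\,dW_t,&\bar Y^\eps_T&=0.
\end{aligned}\right.
\end{equation}
We look for $Z^\eps,\bar Z^\eps$ in $\H^2$ and for the other components in $\S^2$. In both cases we set
\[
\Ec^\eps:=\|X^\eps-\widehat X\|_{\S^2}+\|Y^\eps-\widehat Y\|_{\S^2}+\|Z^\eps-\widehat Z\|+\|A^\eps-\ha\|,\qquad
U^\eps:=\ha-\eta-\frac{\beta^\eps}{\eps}\Gamma W.
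\]
By \eqref{Stab}, $\|A^\eps-\ha\|\le\Ec^\eps\le C\|A^\eps-\ha\|$.

\begin{theorem}[Sharp Tikhonov theorem II]\label{T:II}
Under Assumption \ref{B}, both systems have a unique solution for every $\eps>0$ and every $\beta^\eps\ge0$.
\begin{enumerate}[\upshape1)]
\item For the first-order system,
\[
C^{-1}\omega(U^\eps,\eps)\le\Ec^\eps\le C\,\omega(U^\eps,\eps).
\]
Moreover, $\Ec^\eps\to0$ if and only if $\beta^\eps|\Gamma|=o(\eps^{1/2})$.
\item For the second-order system, $\|\bar Y^\eps\|_{\S^2}+\|\bar Z^\eps\|\le C\Ec^\eps$ and
\[
C^{-1}\omega(U^\eps,\sqrt\eps)\le\Ec^\eps+\eps^{-1/2}\|\bar Y^\eps\|\le C\,\omega(U^\eps,\sqrt\eps).
\]
For every square integrable martingale $M$,
\begin{equation}\label{MartLower}
\omega(M,\sqrt\eps)\le8\,\omega(U^\eps-M,\sqrt\eps)+C\Ec^\eps.
\end{equation}
Moreover, $\Ec^\eps\to0$ if and only if $\beta^\eps|\Gamma|=o(\eps^{3/4})$.
\end{enumerate}
\end{theorem}
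\begin{proof}
All the claims on the first-order system follow from Lemma \ref{L:Mono} and Proposition \ref{P:Abstract}, with $\Sc\equiv\Gamma$ and $\gamma=\ell=0$. We turn to the second-order system and drop the superscript $\eps$.

\smallskip
\noindent\emph{Existence and uniqueness.} For $v\in\Hc$ and $u\in\H^2_k$, write $\Lc v=u$ if
\[
\eps(\dot v,\dot w)=(u,w)\qquad\text{for all }w\in\Hc.
\]
By Fubini's theorem this means that $\eps\dot v_t=\E_t\int_t^Tu_s\,ds$. Since $\Hc$ is dense by Lemma \ref{L:Filter}, $\Lc$ is a well-defined linear operator. It is nonnegative, and $\Id+\Lc$ is onto by the Riesz theorem for the scalar product $(v,w)+\eps(\dot v,\dot w)$ on $\Hc$. Put $v=A-\eta-(\beta/\eps)\Gamma W$, so that $A-\ha=v-U$. Then \eqref{Second} is equivalent to
\begin{equation}\label{Weak}
\Lc v+\Mc(\ha+v-U)=0,
\end{equation}
with $\bar Y=-\eps\dot v$ and $\bar Z$ given by martingale representation. Lemma \ref{L:Minty} provides a unique solution. The backward equation in \eqref{Second} gives $\|\bar Y\|_{\S^2}+\|\bar Z\|\le C\|\Mc(A)\|\le C\Ec$.

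\smallskip
\noindent\emph{The two-sided estimate.} Let $h=\sqrt\eps$, $e=\|A-\ha\|$ and $p=h\|\dot v\|=\eps^{-1/2}\|\bar Y\|$. By \eqref{moduli},
\begin{equation}\label{Second1}
\omega(U,h)\le2e+p.
\end{equation}
For $\kappa\ge1$ take $w$ from Lemma \ref{L:Filter}, at scale $\kappa h$, and test \eqref{Weak} against $v-w$. This gives
\begin{equation}\label{Second2}
p^2+\lambda e^2\le\eps(\dot v,\dot w)+(\Mc(A),w-U)\le2\,\omega(U,\kappa h)\big(p/\kappa+L_\Mc e\big).
\end{equation}
With $\kappa=1$ we obtain $p+e\le C\omega(U,h)$, which together with \eqref{Second1} proves the estimate.

\smallskip
\noindent\emph{The threshold.} From \eqref{Second2},
\[
p\le\frac2\kappa\,\omega(U,\kappa h)+\sqrt{2L_\Mc e\,\omega(U,\kappa h)}\le\frac3\kappa\,\omega(U,\kappa h)+\frac{\kappa L_\Mc}2\,e.
\]
With $\kappa=36$, \eqref{Second1} becomes $\omega(U,h)\le\frac1{12}\omega(U,36h)+Ce$. By \eqref{moduli} and subadditivity,
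\[
\omega(U,36h)\le6\,\omega(M,h)+36\,\omega(U-M,h).
\]
Since $\omega(M,h)\le\omega(U,h)+\omega(U-M,h)$, we get \eqref{MartLower}. Finally take $M=-(\beta/\eps)\Gamma W$. Then $\omega(U-M,h)=\omega(\ha-\eta,h)\to0$, while $\omega(M,h)^2=\beta^2\eps^{-3/2}|\Gamma|^2(T-h/2)$ for $h\le T$. The upper bound gives the sufficiency of $\beta|\Gamma|=o(\eps^{3/4})$, and \eqref{MartLower} gives its necessity.
\end{proof}

\subsection{Time regularity of the limit}\label{S:Reg}

We now estimate $\omega(\ha,h)$. In view of Section \ref{S:Control} we include a constraint. Let $K\subset\R^k$ be nonempty, closed and convex, and let $\Pi$ be the projection onto $K$. The equation $\Psi=0$ is replaced by
\begin{equation}\label{VI}
\ha_t\in K,\qquad\langle\Psi_t[\widehat\Theta_t],a-\ha_t\rangle\ge0\quad\text{for all }a\in K,\qquad dt\otimes d\P\text{-a.e.},
\end{equation}
where again $\widehat\Theta=\Theta^{\ha}$. For $K=\R^k$ this is the previous limit.

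\begin{lemma}\label{L:Proj}
Let Assumption \ref{B} hold and let $0<\rho\le\lambda/L_\Mc^2$. The map $\alpha\mapsto\Pi(\alpha-\rho\Mc(\alpha))$ is a contraction of $\H^2_k$. The operator
\[
\Mc_\rho(\alpha):=\rho^{-1}\big(\alpha-\Pi(\alpha-\rho\Mc(\alpha))\big)
\]
is Lipschitz and satisfies $(\Delta\Mc_\rho,\Delta\alpha)\ge\frac\lambda2\|\Delta\alpha\|^2$. Its zero is the unique solution of \eqref{VI}.
\end{lemma}
\begin{proof}
By Lemma \ref{L:Mono}, $\|\Delta\alpha-\rho\Delta\Mc\|^2\le(1-\rho\lambda)\|\Delta\alpha\|^2$. As $\Pi$ is $1$-Lipschitz, the contraction constant is at most $1-\rho\lambda/2$, and the bounds on $\Mc_\rho$ follow. The equation $\Mc_\rho(\ha)=0$ is equivalent to \eqref{VI} by the variational characterization of $\Pi$.
\end{proof}

\begin{Assumption}{\bf(C)}\label{C}
Assumption \ref{B} holds, $G$ and $\phi$ are deterministic, and $G(\cdot,0,\delta_0)$ is bounded.
\end{Assumption}

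To measure the time dependence of the data, fix a bounded Borel function $q\ge0$ such that
\[
\|\sigma_t[\Theta]-\sigma_s[\Theta]\|_{L^2}+\|\Psi_t[\Theta]-\Psi_s[\Theta]\|_{L^2}\le q(s,t)\big(1+\|\Theta\|_{L^2}\big),\qquad s\le t,\quad\Theta\in L^2.
\]
Such a function always exists under Assumption \ref{C}. We set
\[
\varpi(h):=\sup_{0\le r\le h\wedge T}\Big(\int_0^{T-r}q(s,s+r)^2ds\Big)^{1/2}.
\]
If $q(s,t)^2\le F(t)-F(s)$ for a nondecreasing $F\colon[0,T]\to\R$, then $\varpi(h)\le C\sqrt h$. This covers data that are piecewise $1/2$-H\"older, or of bounded variation, in time.

The main step is to write $\widehat Z$ as a regular matrix process times the volatility. For $c>0$, let $\mathfrak P(c)$ be the set of $P\in\H^2_{d\times d}$ with the following properties:
\begin{enumerate}[(i)]
\item $|P_t|\le c$ and $\langle P_tx,x\rangle\ge0$ for all $x\in\R^d$, $dt\otimes d\P$-a.e.;
\item for every $h\in(0,T)$ and every nonnegative, nondecreasing, continuous and adapted process $N$,
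\begin{equation}\label{Weighted}
\E\int_0^{T-h}N_s\,|P_{s+h}-P_s|^2ds\le c\,h\,\E[N_T].
\end{equation}
\end{enumerate}
The matrix $P_t$ need not be symmetric. The set $\mathfrak P(c)$ is bounded and convex, and it is closed by Fatou's lemma. It is therefore weakly compact in $\H^2$.

We call $(G,\phi)$ \emph{smooth} if these coefficients satisfy Assumption \ref{B}, are deterministic, do not depend on the law, and are of class $C^1$ in $\theta$. A constant is \emph{structural} if it depends only on $T$, $\lambda$, the dimensions and the Lipschitz constants of $b,\sigma,\Phi,\phi$. In particular, it does not depend on the Lipschitz constant of $\Psi$.

\begin{lemma}\label{L:Key}
Let $(G,\phi)$ be smooth, let $\alpha$ be the zero of $\Mc$, and write $\Theta^\alpha=(X,Y,Z,\alpha)$. There are a structural constant $c$ and $P\in\mathfrak P(c)$ such that $Z_t=P_t\,\sigma(t,X_t,\alpha_t)$, $dt\otimes d\P$-a.e.
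\end{lemma}
\begin{proof}
All constants in this proof are structural. Lemma \ref{L:Field} provides a process $P$ that satisfies (i) at every time and represents $Z$ as stated. We have to prove \eqref{Weighted}. We shall find $h_0>0$ and a progressive process $V$, with $0\le V\le C$, such that
\begin{equation}\label{Lyap}
\E_s|P_t-P_s|^2\le\E_s[V_t-V_s]\qquad\text{whenever }0<h:=t-s\le h_0.
\end{equation}
This is enough. Indeed, for $h\le h_0$ and $\E[N_T]<\infty$, the left-hand side of \eqref{Weighted} is then at most
\[
\E\int_0^{T-h}\big(N_{s+h}V_{s+h}-N_sV_s\big)ds\le\E\int_{T-h}^TN_sV_s\,ds\le Ch\,\E[N_T].
\]
For $h>h_0$, \eqref{Weighted} follows from the boundedness of $P$.

Fix $s<t$. For a bounded $\Fc_s$-measurable vector $e$, let $(\nabla X,\nabla Y,\nabla Z,\nabla\alpha)$ solve the linearized system \eqref{Lin} with $\nabla X_s=e$. By Lemma \ref{L:Field}, $\nabla Y_r=P_r\nabla X_r$ for $r\ge s$. By uniqueness the solution is linear in $e$, also with respect to bounded $\Fc_s$-measurable scalars. Hence
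\[
\Lambda(e):=\E_s\int_s^t|\nabla\alpha_r|^2dr
\]
is a nonnegative quadratic form in $e$ with $\Fc_s$-measurable coefficients. We denote its trace by $\bar\Lambda$, so that $\Lambda(e)\le\bar\Lambda|e|^2$. It\^o's formula for $\langle\nabla Y,\nabla X\rangle$ and \eqref{Jacobian} give
\begin{equation}\label{Key1}
\E_s\langle P_t\nabla X_t,\nabla X_t\rangle+\lambda\Lambda(e)\le\langle P_se,e\rangle.
\end{equation}
The forward equation in \eqref{Lin} and Gronwall's lemma give, for $r\in[s,t]$,
\begin{equation}\label{Key2}
\E_s|\nabla X_r-e|^2\le C_0\big(h|e|^2+\Lambda(e)\big),\qquad
\big|\E_s[\nabla X_t-e]\big|^2\le Ch\big(h|e|^2+\Lambda(e)\big).
\end{equation}

\noindent\emph{Estimate of $\bar\Lambda$.} Put $c_0=\lambda/(2C_0)$ and $Q_r=\frac12(P_r+P_r\trans)+c_0\Id$, so that $c_0\Id\le Q_r\le C\,\Id$. Expanding $|\nabla X_t|^2$ around $e$, we deduce from \eqref{Key1} and \eqref{Key2} that
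\[
\E_s\langle Q_t\nabla X_t,\nabla X_t\rangle\le\langle Q_se,e\rangle-\tfrac\lambda2\Lambda(e)+\tfrac\lambda2h|e|^2+2c_0|e|\,\big|\E_s[\nabla X_t-e]\big|.
\]
Let $y\in\R^d$ be a unit vector and choose $e=Q_s^{-1}y$. As $Q_t$ is symmetric and positive definite,
\[
\langle Q_t^{-1}y,y\rangle\ge2\langle y,\nabla X_t\rangle-\langle Q_t\nabla X_t,\nabla X_t\rangle.
\]
We take conditional expectations and use $2\langle y,e\rangle-\langle Q_se,e\rangle=\langle Q_s^{-1}y,y\rangle$. This gives
\[
\E_s\langle(Q_t^{-1}-Q_s^{-1})y,y\rangle\ge\tfrac\lambda2\Lambda(e)-Ch-C\big|\E_s[\nabla X_t-e]\big|\ge\tfrac\lambda4\Lambda(e)-Ch,
\]
where the last step uses \eqref{Key2} and Young's inequality. Now sum over an orthonormal basis $(y_i)$. Since $Q_s\le C\,\Id$, we have $\sum_i\Lambda(Q_s^{-1}y_i)\ge C^{-2}\bar\Lambda$. Therefore
\begin{equation}\label{Key3}
\bar\Lambda\le C_1\,\E_s\big[\tr\,Q_t^{-1}-\tr\,Q_s^{-1}\big]+Ch.
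\end{equation}

\noindent\emph{Estimate of $\E_s[P_t-P_s]$.} Let $e$ be a deterministic unit vector. Set $D^2=\E_s|P_t-P_s|^2$ and $I=\int_s^t\nabla\Phi_r\,dr$, with the notation of \eqref{Lin}. Then
\begin{equation}\label{Key4}
(P_t-P_s)e+P_t(\nabla X_t-e)=\nabla Y_t-\nabla Y_s=-I+\int_s^t\nabla Z_r\,dW_r.
\end{equation}
By It\^o's isometry and \eqref{Key2},
\[
\E_s\int_s^t|\nabla Z_r|^2dr\le C\big(D^2+h+\bar\Lambda+\E_s|I|^2\big).
\]
On the other hand $|\nabla\Phi|\le C(|\nabla X|+|\nabla Z|+|\nabla\alpha|)$, because $|\nabla Y|\le C|\nabla X|$. Thus
\[
\E_s|I|^2\le Ch\Big(h+\bar\Lambda+\E_s\int_s^t|\nabla Z_r|^2dr\Big).
\]
If $h\le h_0$, with $h_0$ small, the last two bounds give $\E_s|I|^2\le Ch(D^2+h+\bar\Lambda)$. Conditioning in \eqref{Key4}, we find
\[
\E_s[P_t-P_s]\,e=-\E_s[I]-\E_s\big[(P_t-P_s)(\nabla X_t-e)\big]-P_s\,\E_s[\nabla X_t-e].
\]
By \eqref{Key2}, letting $e$ run over a basis,
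\[
\big|\E_s[P_t-P_s]\big|\le C\Big(D\sqrt{h+\bar\Lambda}+h+\bar\Lambda\Big).
\]

\noindent\emph{Conclusion.} Since $P_s$ is bounded, it follows that
\[
D^2=\E_s\big[|P_t|^2-|P_s|^2\big]-2\big\langle P_s,\E_s[P_t-P_s]\big\rangle
\le\E_s\big[|P_t|^2-|P_s|^2\big]+\tfrac12D^2+C(h+\bar\Lambda).
\]
Inserting \eqref{Key3}, we obtain \eqref{Lyap} with $V_r=2|P_r|^2+C_2\,\tr\,Q_r^{-1}+C_3r$, for suitable $C_2,C_3>0$.
\end{proof}

The inverse $Q^{-1}$ controls the linearized fast variable, for which no pointwise bound is available. Passing to an inverse is a known device for stochastic Riccati equations; see \cite{KT}.

\begin{proposition}\label{P:Repr}
Let Assumption \ref{C} hold, let $\ha$ solve \eqref{VI}, and put $\widehat\sigma_t=\sigma_t[\widehat X_t,\ha_t]$. There are a structural constant $c$ and $P\in\mathfrak P(c)$ such that $\widehat Z=P\widehat\sigma$.
\end{proposition}
\begin{proof}
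\emph{Freezing the law.} Set $G^\circ(t,\theta)=G(t,\theta,\P_{\widehat\Theta_t})$ and $\phi^\circ(x)=\phi(x,\P_{\widehat X_T})$. We may assume that $\widehat\Theta_t\in L^2$ for every $t$. Given $\theta,\theta'$ and an event $E$ of positive probability, apply \eqref{Mono} to $\theta1_E+\widehat\Theta_t1_{E^c}$ and $\theta'1_E+\widehat\Theta_t1_{E^c}$. Divide by $\P(E)$ and let $\P(E)\to0$. Both laws converge to $\P_{\widehat\Theta_t}$, so
\begin{equation}\label{Pointwise}
\langle G^\circ(t,\theta)-G^\circ(t,\theta'),\theta-\theta'\rangle\ge\lambda|a-a'|^2.
\end{equation}
Likewise $\phi^\circ$ is monotone. Hence $(G^\circ,\phi^\circ)$ satisfies Assumption \ref{B}. With these coefficients the control $\ha$ again produces $\widehat\Theta$, by uniqueness. The associated operator therefore satisfies $\Mc^\circ(\ha)=\Mc(\ha)$.

\smallskip
\noindent\emph{Approximation.} Add the monotone term $n(a-\Pi a)$ to $\Psi^\circ$. Then convolve all the coefficients in $\theta$ with one smooth probability density supported in the ball of radius $n^{-2}$. Convolution preserves \eqref{Pointwise}, so the resulting pair $(G^n,\phi^n)$ is smooth. Its structural constants do not depend on $n$. By \eqref{Stab}, its operator satisfies
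\[
\|\Mc^n(\alpha)-\Mc^\circ(\alpha)-n(\alpha-\Pi\alpha)\|\le C/n\qquad\text{for all }\alpha\in\H^2_k.
\]
Let $\alpha^n$ be the zero of $\Mc^n$, and put $d^n=\alpha^n-\Pi\alpha^n$. Since $\ha$ takes values in $K$, we have $(d^n,\alpha^n-\ha)\ge\|d^n\|^2$. By \eqref{VI}, $(\Mc(\ha),\alpha^n-\ha)\ge-\|\Mc(\ha)\|\,\|d^n\|$. Testing $\Mc^n(\alpha^n)=0$ against $\alpha^n-\ha$, we get
\[
\lambda\|\alpha^n-\ha\|^2\le\frac Cn\|\alpha^n-\ha\|+\|\Mc(\ha)\|\,\|d^n\|-n\|d^n\|^2\le\frac Cn\|\alpha^n-\ha\|+\frac{\|\Mc(\ha)\|^2}{4n}.
\]
Thus $\alpha^n\to\ha$. By \eqref{Stab}, the corresponding processes $Z^n$ and $\sigma^n(\cdot,X^n,\alpha^n)$ converge in $\H^2$ to $\widehat Z$ and $\widehat\sigma$.

Lemma \ref{L:Key} gives $P^n\in\mathfrak P(c)$ with $Z^n=P^n\sigma^n(\cdot,X^n,\alpha^n)$. Along a subsequence, $P^n$ converges weakly to some $P\in\mathfrak P(c)$. As the $P^n$ are uniformly bounded, the products converge weakly to $P\widehat\sigma$. Hence $\widehat Z=P\widehat\sigma$.
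\end{proof}

\begin{theorem}[Time regularity]\label{T:Reg}
Under Assumption \ref{C}, the solution of \eqref{VI} satisfies
\[
\omega(\ha,h)+\omega(\widehat Z,h)\le C\big(\sqrt h+\varpi(h)\big),\qquad h>0.
\]
\end{theorem}
\begin{proof}
We may assume $h\le T$. Take $P$ from Proposition \ref{P:Repr}. We consider only times $t$ at which $\widehat\Theta_t\in L^2$ and at which \eqref{VI}, property (i) and $\widehat Z_t=P_t\widehat\sigma_t$ hold almost surely. These times form a set of full measure. For $a\in L^2(\Omega;\R^k)$ define
\[
R_t(a):=\Psi_t\big[\widehat X_t,\widehat Y_t,P_t\,\sigma_t[\widehat X_t,a],a\big],
\]
so that $R_t(\ha_t)=\Psi_t[\widehat\Theta_t]$. Apply \eqref{Mono} to two such arguments, whose first two components coincide. With $\Delta\sigma=\sigma_t[\widehat X_t,a]-\sigma_t[\widehat X_t,a']$, we obtain
\begin{equation}\label{Rmono}
\E\langle R_t(a)-R_t(a'),a-a'\rangle\ge\lambda\,\E|a-a'|^2+\E\langle\Delta\sigma,P_t\Delta\sigma\rangle\ge\lambda\,\E|a-a'|^2.
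\end{equation}

\noindent\emph{Bounds.} Fix $a_*\in K$. By \eqref{Rmono} and \eqref{VI}, $\lambda\|\ha_t-a_*\|_{L^2}\le\|R_t(a_*)\|_{L^2}\le C$. Hence $\|\widehat\Theta_t\|_{L^2}\le C$, and so $|G^\circ(t,\theta)|\le C(1+|\theta|)$. By \eqref{Pointwise}, the same argument applies pathwise to the map
\[
a\mapsto\Psi^\circ\big(t,\widehat X_t,\widehat Y_t,P_t\,\sigma^\circ(t,\widehat X_t,a),a\big),\qquad a\in\R^k.
\]
It gives $|\ha_t|\le C(1+|\widehat X_t|+|\widehat Y_t|)$. Consequently
\begin{equation}\label{Nweight}
|\widehat\sigma_s|^2\le N_s:=C\Big(1+\sup_{r\le s}|\widehat X_r|^2+\sup_{r\le s}|\widehat Y_r|^2\Big),\qquad\E[N_T]<\infty.
\end{equation}

\noindent\emph{Increments.} Let $s<t$. Condition \eqref{VI} at the two times gives $\E\langle R_t(\ha_t)-R_s(\ha_s),\ha_t-\ha_s\rangle\le0$. By \eqref{Rmono}, $\lambda\|\ha_t-\ha_s\|_{L^2}\le\|R_t(\ha_s)-R_s(\ha_s)\|_{L^2}$. The third arguments of these two terms differ by
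\[
P_t\big(\sigma_t[\widehat X_t,\ha_s]-\widehat\sigma_s\big)+(P_t-P_s)\widehat\sigma_s.
\]
It follows that
\[
\|\ha_t-\ha_s\|_{L^2}\le C\Big(\|\widehat X_t-\widehat X_s\|_{L^2}+\|\widehat Y_t-\widehat Y_s\|_{L^2}+q(s,t)+\|(P_t-P_s)\widehat\sigma_s\|_{L^2}\Big).
\]
The same bound then holds for $\widehat Z_t-\widehat Z_s=P_t(\widehat\sigma_t-\widehat\sigma_s)+(P_t-P_s)\widehat\sigma_s$. Take $t=s+r$ with $r\le h$, square, and integrate over $s\in[0,T-r]$. The terms with $\widehat X$ and $\widehat Y$ contribute at most $Cr$, by \eqref{moduli}. So does the last term, by \eqref{Weighted} and \eqref{Nweight}. The term with $q$ contributes at most $C\varpi(h)^2$. Finally, the initial interval in the definition of $\omega$ contributes at most $\int_0^r\E|\widehat\Theta_t|^2dt\le Cr$.
\end{proof}

By \eqref{moduli}, $\omega(U^\eps,h)\le\omega(\ha,h)+C\sqrt h\,(1+\beta^\eps/\eps)$. Theorems \ref{T:II} and \ref{T:Reg} thus give the following rates.

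\begin{corollary}\label{C:Rates}
Under Assumption \ref{C},
\begin{align}
\Ec^\eps&\le C\big(\eps^{1/2}+\varpi(\eps)+\beta^\eps\eps^{-1/2}\big)&&\text{for the first-order system,}\label{Rate1}\\
\Ec^\eps&\le C\big(\eps^{1/4}+\varpi(\sqrt\eps)+\beta^\eps\eps^{-3/4}\big)&&\text{for the second-order system.}\label{Rate2}
\end{align}
\end{corollary}

\section{Approximating control problems at the optimal rate}\label{S:Control}

Let $K$ be as in Section \ref{S:Reg} and let $\Ac$ be the set of $K$-valued processes in $\H^2_k$. With the state equation \eqref{State}, we minimize over $\Ac$ the cost
\[
J(\alpha)=\E\Big[\int_0^Tf_t[X^\alpha_t,\alpha_t]\,dt+g[X^\alpha_T]\Big].
\]

\begin{Assumption}{\bf(D)}\label{D}\quad
\begin{enumerate}[\upshape1)]
\item $b$ and $\sigma$ are affine in $(x,a)$ and in the mean of $\pi$, with bounded measurable deterministic coefficients.
\item $f$ and $g$ are deterministic, and $f(\cdot,0,\delta_0)$ is integrable. The functions $(X,\alpha)\mapsto\E f_t[X,\alpha]$ and $X\mapsto\E g[X]$ are Fr\'echet differentiable on $L^2$. Their gradients are $F_t[X,\alpha]$ and $\phi[X]$, where $F,\phi$ are deterministic standard coefficients and $F(\cdot,0,\delta_0)$ is bounded.
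\item For some $\lambda>0$, the functions $(X,\alpha)\mapsto\E f_t[X,\alpha]-\frac\lambda2\E|\alpha|^2$ and $X\mapsto\E g[X]$ are convex.
\end{enumerate}
\end{Assumption}

\begin{remark}
This includes the problems of \cite[Section 3]{BCC}. There the Hamiltonian is assumed to be convex for all values of $(y,z)$. Dividing the convexity inequality by $|(y,z)|$ and letting $(y,z)$ tend to infinity in opposite directions shows that $b$ and $\sigma$ coincide with their first-order expansions. They are therefore affine.
\end{remark}

Let $H=\langle b,y\rangle+\langle\sigma,z\rangle+f$. We define $(\Phi_t[\Theta],\Psi_t[\Theta])$ as the gradient of $\E H_t[\Theta]$ with respect to $(X,\alpha)$. In terms of Lions derivatives, $\Phi=\partial_xH+\tilde\E[\partial_\mu H]$ and $\Psi=\partial_aH+\tilde\E[\partial_\nu H]$, so \eqref{Adjoint} is the adjoint equation.

\begin{lemma}\label{L:Control}
Assumption \ref{D} implies Assumption \ref{C}. Moreover, $\Mc$ is the gradient of $J$ in $\H^2_k$, and the solution $\ha$ of \eqref{VI} is the unique optimal control.
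\end{lemma}
\begin{proof}
The pair $(\Phi,\Psi)$ is the sum of $F$ and of the adjoints of the linear parts of $b$ and $\sigma$, applied to $Y$ and $Z$. These coefficients are standard. In \eqref{Mono} the terms with $Y$ and $Z$ cancel, leaving $\E\langle\Delta F,(\Delta X,\Delta\alpha)\rangle\ge\lambda\,\E|\Delta\alpha|^2$. Convexity also gives the monotonicity of $\phi$.

Since $\alpha\mapsto X^\alpha$ is affine, the derivative of $J$ at $\alpha$ in the direction $\Delta\alpha$ is
\[
\E\langle\phi[X_T^\alpha],\Delta X_T\rangle+\big(F[X^\alpha,\alpha],(\Delta X,\Delta\alpha)\big).
\]
By It\^o's formula for $\langle Y^\alpha,\Delta X\rangle$, this equals $(\Mc(\alpha),\Delta\alpha)$. Thus $J$ is strongly convex, by Lemma \ref{L:Mono}, and \eqref{VI} is the necessary and sufficient condition for a minimum on $\Ac$.
\end{proof}

Fix $\rho$ as in Lemma \ref{L:Proj}. We couple \eqref{State} and \eqref{Adjoint}, for $\alpha=A^\eps$, with
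\begin{equation}\label{Projected}
\eps\,dA^\eps_t=\rho^{-1}\big(\widetilde A^\eps_t-A^\eps_t\big)dt+\beta^\eps\Gamma\,dW_t,\qquad
\widetilde A^\eps_t:=\Pi\big(A^\eps_t-\rho\Psi_t[\Theta^\eps_t]\big),\qquad A^\eps_0=\eta.
\end{equation}
The drift is that of the continuous gradient projection method (see \cite{Bolte}). If $K=\R^k$, then $\rho$ cancels and \eqref{Projected} reduces to \eqref{First}. This is the system proposed in \cite[Remark 3.2]{BCC}. We define $\Ec^\eps$ and $U^\eps$ as before, with $\ha$ the optimal control.

\begin{theorem}\label{T:Control}
Under Assumption \ref{D}, the system \eqref{State}, \eqref{Adjoint}, \eqref{Projected} has a unique solution for every $\eps>0$ and $\beta^\eps\ge0$. We have $\Ec^\eps\to0$ if and only if $\beta^\eps|\Gamma|=o(\sqrt\eps)$, and
\[
C^{-1}\omega(U^\eps,\eps)\le\Ec^\eps\le C\,\omega(U^\eps,\eps)\le C'\Big(\sqrt\eps+\varpi(\eps)+\frac{\beta^\eps}{\sqrt\eps}\Big).
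\]
The control $\widetilde A^\eps$ is admissible, and $0\le J(\widetilde A^\eps)-J(\ha)\le C(\Ec^\eps)^2$.

If $K=\R^k$, then Theorem \ref{T:II} and Corollary \ref{C:Rates} hold for both \eqref{First} and \eqref{Second}, and in both cases
\[
C^{-1}(\Ec^\eps)^2\le J(A^\eps)-J(\ha)\le C(\Ec^\eps)^2.
\]
\end{theorem}
\begin{proof}
Equation \eqref{Projected} is \eqref{Abstract} for the operators $\Mc_\rho$ and $\Sc\equiv\Gamma$. The claims on the solution and on $\Ec^\eps$ follow from Lemmas \ref{L:Proj} and \ref{L:Control}, Proposition \ref{P:Abstract} and Theorem \ref{T:Reg}.

By Lemma \ref{L:Proj}, $\|\widetilde A^\eps-\ha\|\le\|A^\eps-\ha\|$. The characterization of the projection gives $\rho\,(\Mc(A^\eps),\widetilde A^\eps-\ha)\le(A^\eps-\widetilde A^\eps,\widetilde A^\eps-\ha)$. By the convexity of $J$,
\[
J(\widetilde A^\eps)-J(\ha)\le(\Mc(\widetilde A^\eps),\widetilde A^\eps-\ha)\le(L_\Mc+\rho^{-1})\|A^\eps-\widetilde A^\eps\|\,\|\widetilde A^\eps-\ha\|\le C(\Ec^\eps)^2.
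\]
If $K=\R^k$, then $\Mc(\ha)=0$. Integrating $\Mc$ along a segment shows that $J(\alpha)-J(\ha)$ lies between $\frac\lambda2\|\alpha-\ha\|^2$ and $\frac{L_\Mc}2\|\alpha-\ha\|^2$, for every $\alpha\in\H_k^2$.
\end{proof}

\subsection{An example with controlled volatility}\label{S:Example}

We show that the powers of $\eps$ in \eqref{Rate1} and \eqref{Rate2} cannot be improved, for any choice of $\eta$, even if one looks only at the state. Take $d=k=m=1$, $K=\R$, $\Gamma=1$ and
\[
b=0,\qquad\sigma=1+a,\qquad f=\tfrac12a^2,\qquad g=\tfrac12(x^+)^2,\qquad\xi=-\tfrac12\E[W_T^+].
\]
Then $\Phi=0$, $\Psi=z+a$, $\phi=x^+$, and we can take $\varpi=0$. With $p_t=\P(W_T>0\,|\,\Fc_t)$, a direct check shows that the solution is
\[
\widehat Y_t=\tfrac12\E_t[W_T^+],\qquad\widehat X_t=W_t-\widehat Y_t,\qquad\widehat Z_t=-\ha_t=\tfrac12p_t.
\]
(The optimal state is a stretched Brownian motion in the sense of \cite{BBHK}.) Since $p$ is a bounded martingale and $p_t$ is an increasing function of $W_t$, we have $\ha=-\frac14-\int_0^\cdot\zeta\,dW$ with $\zeta\in\H^2$ and $\zeta>0$. Therefore
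\[
U^\eps=-\Big(\frac14+\eta\Big)-\int_0^\cdot\Big(\zeta_s+\frac{\beta^\eps}\eps\Big)dW_s
\]
is a martingale. By \eqref{moduli}, $\omega(U^\eps,h)$ is comparable to $\sqrt h\,(1+\beta^\eps/\eps)$ for $h\le T/2$. We apply Theorem \ref{T:II}, with $M=U^\eps$ in \eqref{MartLower}, and It\^o's isometry. For small $\eps$ and all $\beta^\eps\ge0$, we obtain the two-sided estimates
\[
\|X^\eps_T-\widehat X_T\|_{L^2}=\|A^\eps-\ha\|\asymp
\begin{cases}
\eps^{1/2}+\beta^\eps\eps^{-1/2}&\text{for the first-order system,}\\
\eps^{1/4}+\beta^\eps\eps^{-3/4}&\text{for the second-order system.}
\end{cases}
\]
The excess cost is comparable to the square of these quantities.

The example also explains why Theorem \ref{T:Reg} is stated in integrated form. For $t$ close to $T$,
\[
\E|p_T-p_t|^2=\E[p_t(1-p_t)]\ge c\,\P\big(|W_t|\le\sqrt{T-t}\,\big)\ge c'\sqrt{T-t},
\]
with $c,c'>0$. So the optimal control is not $1/2$-H\"older continuous in mean square, although the data do not depend on time.

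Finally, the term $\varpi(\eps)$ in \eqref{Rate1} is needed. Let $b=\sigma=g=0$ and $f=\frac12|a-r(t)|^2$, with $r$ bounded and measurable. Then $\ha=r$ and we can take $q(s,t)=|r(t)-r(s)|$. For $\beta^\eps=0$, Theorem \ref{T:II} gives $\Ec^\eps\ge C^{-1}\varpi(\eps)$.

\appendix

\section{The decoupling field of a smooth system}\label{S:App}

The arguments of this appendix are of a familiar type; see \cite{MZ,GR} for representations of $Z$ under $C^1$ regularity. We give them because the fast variable is defined implicitly and the constants must not depend on $\Psi$.

Let $(G,\phi)$ be smooth. Applying \eqref{Mono} to constants and differentiating, we get
\begin{equation}\label{Jacobian}
\langle\partial_\theta G(t,\theta)\theta',\theta'\rangle\ge\lambda|a'|^2,\qquad\langle\partial_x\phi(x)x',x'\rangle\ge0.
\end{equation}
For $s\in[0,T]$ and $\chi\in L^2(\Fc_s;\R^d)$, let $\Theta^{s,\chi}$ solve \eqref{State} and \eqref{Adjoint} on $[s,T]$, with $X_s=\chi$ and $\Psi(\cdot,\Theta^{s,\chi})=0$. It exists and is unique by Lemmas \ref{L:Minty} and \ref{L:Mono}, applied on $[s,T]$. The \emph{linearized system} along $\Theta=\Theta^{s,\chi}$ has unknown $\nabla\Theta=(\nabla X,\nabla Y,\nabla Z,\nabla\alpha)$ and reads
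\begin{equation}\label{Lin}
\left\{\begin{aligned}
d\nabla X_r&=\nabla b_r\,dr+\nabla\sigma_r\,dW_r,&\nabla X_s&=e,\\
d\nabla Y_r&=-\nabla\Phi_r\,dr+\nabla Z_r\,dW_r,&\nabla Y_T&=\partial_x\phi(X_T)\nabla X_T,\\
\nabla\Psi_r&=0,
\end{aligned}\right.
\end{equation}
where $\nabla\varphi_r:=\partial_\theta\varphi(r,\Theta_r)\nabla\Theta_r$ and $e\in L^2(\Fc_s;\R^d)$. By \eqref{Jacobian}, its random coefficients satisfy Assumption \ref{B}. Hence it also has a unique solution.

\begin{lemma}\label{L:Field}
Let $(G,\phi)$ be smooth and $\Theta=(X,Y,Z,\alpha)=\Theta^{0,\xi}$. There is a progressive $\R^{d\times d}$-valued process $P$ with the following properties.
\begin{enumerate}[\upshape1)]
\item $|P_t|\le C$ and $\langle P_tx,x\rangle\ge0$ for all $t$ and $x$, where $C$ is structural.
\item For all $s\le t$ and all $e$, the solution of \eqref{Lin} along $\Theta$ satisfies $\nabla Y_t=P_t\nabla X_t$ a.s.
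\item $Z_t=P_t\,\sigma(t,X_t,\alpha_t)$, $dt\otimes d\P$-a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The field.} For two initial conditions at time $s$, \eqref{Duality} and \eqref{Stab} give
\[
\lambda\|\Delta\alpha\|^2\le\E\langle\Delta Y_s,\Delta\chi\rangle\le C\big(\|\Delta\chi\|_{L^2}+\|\Delta\alpha\|\big)\|\Delta\chi\|_{L^2}.
\]
So $\chi\mapsto\Theta^{s,\chi}$ is Lipschitz, with a structural constant, and $\E\langle\Delta Y_s,\Delta\chi\rangle\ge0$. For $x\in\R^d$, the solution $\Theta^{s,x}$ can be constructed in the filtration of $(W_r-W_s)_{r\ge s}$. Therefore $u(s,x):=Y_s^{s,x}$ is deterministic, and it is Lipschitz and monotone in $x$.

The identity $Y_s^{s,\chi}=u(s,\chi)$ holds for simple $\chi$ by pasting solutions, and then for all $\chi$ by continuity. By uniqueness on $[t,T]$,
\begin{equation}\label{Decoupling}
Y_t^{s,\chi}=u(t,X_t^{s,\chi}),\qquad s\le t\le T.
\end{equation}
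Taking $\chi=x$ and $t\downarrow s$ shows that $u$ is right-continuous in time, hence Borel.

\smallskip
\noindent\emph{Differentiability.} We first note that the solution of \eqref{Lin} is stable under convergence in measure of the coefficient matrices, provided they are uniformly bounded and satisfy \eqref{Jacobian}. Indeed, let $\Mc^j$ and $\Mc^\infty$ be the operators of the approximating and limiting linear systems, with zeros $\nabla\alpha^j$ and $\nabla\alpha$. By Lemma \ref{L:Mono},
\[
\lambda\|\nabla\alpha^j-\nabla\alpha\|\le\|\Mc^j(\nabla\alpha)-\Mc^\infty(\nabla\alpha)\|.
\]
The right-hand side tends to zero by \eqref{Stab} and dominated convergence. The other components then converge by \eqref{Stab}.

The quotient $\kappa^{-1}(\Theta^{s,\chi+\kappa e}-\Theta^{s,\chi})$ solves \eqref{Lin} with the Jacobian matrices averaged along the segment that joins the two solutions. By the stability just proved, it converges to $\nabla\Theta$ as $\kappa\to0$. For the same reason $\nabla\Theta$ depends continuously on $\chi$. Hence $u(s,\cdot)$ is of class $C^1$. Put $P_t=\partial_xu(t,X_t)$. Item 1) holds because $u(t,\cdot)$ is Lipschitz and monotone. Item 2) follows by differentiating \eqref{Decoupling} at $\chi=X_s$.

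\smallskip
\noindent\emph{Identification of $Z$.} Write $\Delta_hV_t=V_{t+h}-V_t$. All limits below are taken as $h\downarrow0$, on $[0,T-h]\times\Omega$. If $V$ is an It\^o process with drift in $\H^2$ and volatility $\zeta\in\H^2$, then
\begin{equation}\label{Covariance}
h^{-1}\E_t\big[\Delta_hV_t\,(\Delta_hW_t)\trans\big]\longrightarrow\zeta_t\qquad\text{in }L^1(dt\otimes d\P).
\end{equation}
Indeed, the martingale part contributes $h^{-1}\E_t\int_t^{t+h}\zeta_r\,dr$ and the drift contributes $O(\sqrt h)$. By \eqref{Decoupling},
\[
\Delta_hY_t=\big(u(t+h,X_t)-u(t,X_t)\big)+P_t^h\,\Delta_hX_t,\qquad P_t^h:=\int_0^1\partial_xu(t+h,X_t+r\Delta_hX_t)\,dr.
\]
The first term is $\Fc_t$-measurable, so it does not contribute to \eqref{Covariance}. After the change of variable $t+h\mapsto t$, the continuity of $\partial_xu$ in $x$ and dominated convergence give $P^h_t-P_{t+h}\to0$ in $L^4(dt\otimes d\P)$. Also $P_{t+h}-P_t\to0$ in $L^4(dt\otimes d\P)$, by the continuity of translations. Since $\Delta_hX$ is $O(\sqrt h)$ in $L^2(dt\otimes d\P)$ and $\Delta_hW$ is $O(\sqrt h)$ in $L^4(dt\otimes d\P)$, H\"older's inequality allows us to replace $P^h_t$ by $P_t$. Applying \eqref{Covariance} to $Y$ and to $X$ proves item 3).
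\end{proof}

\end{document}
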